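# A Shorter Proof of a $3/2-\epsilon$ Approximation for Metric TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Karlin, Klein and Oveis Gharan that metric TSP has a randomized $(3/2-\epsilon)$-approximation algorithm for some $\epsilon>10^{-36}$. The proof yields $\epsilon=10^{-32}$.

## 1 Introduction

The metric traveling salesperson problem asks for a cheapest Hamiltonian cycle through a set of cities, under symmetric nonnegative costs $c$ that obey the triangle inequality. Write $\mathrm{OPT}$ for its cost and $\mathrm{MST}$ for the cost of a minimum spanning tree. The algorithm of Christofides and Serdyukov [Chr76, Ser78] finds a tour of cost at most $\mathrm{MST}+\mathrm{OPT}/2\le\frac32\mathrm{OPT}$.

For graph metrics, Oveis Gharan, Saberi and Singh [OSS11] beat $3/2$ by sampling a maximum entropy spanning tree, and much better ratios followed [MS16, SV14, GST26]. For general metrics, Karlin, Klein and Oveis Gharan [KKO21] obtained $3/2-10^{-36}$. They later bounded the integrality gap [KKO22] and derandomized the algorithm [KKO23]. Gurvits, Klein and Leake [GKL24] unified several of the probabilistic estimates and reached $3/2-10^{-34}$. The simplest full account we know is in the book of Traub and Vygen [TV25], which includes simplifications by Drees [Dre22]. All of these proofs for general metrics go through a payment theorem that secures a gain on each good edge separately.

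We avoid that requirement and prove the following.

**Theorem 1.1.** *There is a randomized polynomial-time algorithm for metric TSP whose tour has expected cost at most $(\frac32-10^{-32})\,\mathrm{OPT}$.*

The proof uses no result of [KKO21] or its successors. Besides classical facts about trees and joins, it relies only on Theorems 1.2 and 2.3 below. Our algorithm returns the better of two tours. We make no claim about maximum entropy sampling on its own, or about the integrality gap.

### 1.1 Algorithm

Take an optimal vertex of the Held–Karp relaxation
$$\min\{c(x): x\ge0,\ x(\delta(v))=2\text{ for all cities }v,\ x(\delta(S))\ge2\text{ for all nonempty proper sets }S\}.$$
Split one city into two copies $u_0,v_0$ at distance zero, and give each copy half of every incident edge. Call the resulting vector $x$, so that $c(x)\le\mathrm{OPT}$. Let $V_0$ be the set of the other $n$ cities. Let $G=(V,E)$ be the complete graph on $V_0\cup\{u_0,v_0\}$ without the edge $u_0v_0$.

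Given $\lambda\in\mathbb R^E_{\ge0}$, a random spanning tree is *$\lambda$-uniform* if each tree $T$ has probability proportional to $\prod_{e\in T}\lambda_e$.

**Theorem 1.2** ([AGMOS10]). *Given a rational point $x$ of the spanning tree polytope and $\gamma>0$, one can compute $\lambda$ such that a $\lambda$-uniform tree contains each edge $e$ with probability at most $(1+\gamma)x_e$, and sample such a tree, in time polynomial in the input size and $1/\gamma$.*

> **Algorithm.**
> 1. Compute $x$. Sample $T$ from the distribution $\mu$ given by Theorem 1.2 for $\gamma=10^{-40}/(n+1)$.
> 2. Add a cheapest perfect matching on the odd-degree vertices of $T$, and shortcut to a tour.
> 3. Return the cheaper of this tour and the Christofides–Serdyukov tour.

### 1.2 New Techniques

**Equalizing costs.** Step 3 lets us assume $\mathrm{MST}\approx\mathrm{OPT}$. Then $x$ is almost a minimum spanning tree in cost, so the components formed by Kruskal's algorithm are, on average, near minimum cuts. We insert these components into the hierarchy of cuts. Afterwards, the edges between the children of a cut can be treated as equally expensive (Theorem 4.5). It then suffices to compare total gain with total loss at each cut.

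**Paying by counting.** A cut with $k$ children has mass about $k-1$ between its children and about $2$ on its boundary. For $k\ge4$ this margin allows a very crude reduction rule. The case $k=3$ has a short direct treatment.

These two ideas remove the following parts of [KKO21]:

- the matching lemma;
- the degree partitions and the classification of 2-1-1 and 2-2-2 good edges;
- the generalized Gurvits lemma;
- the level-by-level analysis of top edges.

**What is inherited.** The framework is that of [KKO21]. This includes slack on LP edges and tour edges, the hierarchy of polygon and degree cuts, unequal reduction rates, and the treatment of edges that are never reduced. Sections 4.1 and 4.2 shorten their reduction to a hierarchy. That step was also streamlined in [Dre22, TV25], and we claim no novelty for it. Other borrowed arguments are credited where they occur. Klein and Taziki [KT25] replaced edge-by-edge accounting with the Held–Karp dual on half-integral instances, and suggested that this could simplify the general case. Our use of Kruskal's algorithm is in the same spirit.

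## 2 Preliminaries

### 2.1 Notation

We write $E(S)$, $\delta(S)$ and $E(S,S')$ for the edges inside $S$, leaving $S$, and between $S$ and $S'$. The *mass* of $F\subseteq E$ is $x(F)$, and $F_T=|F\cap T|$. A vertex set $S$ is *odd* or *even* according to the parity of $\delta(S)_T$. It *is a tree* if $T\cap E(S)$ connects it.

For nonempty $S\subseteq V_0$, put $\operatorname{ex}(S)=x(\delta(S))-2\ge0$. Call $S$ *$\alpha$-tight* if $\operatorname{ex}(S)\le\alpha$. Singletons and $V_0$ are $0$-tight.

An optimal tour becomes a Hamiltonian path $P^*$ from $u_0$ to $v_0$, which we draw from left to right. An *interval* is a nonempty set of consecutive vertices of $V_0$ on $P^*$. The two edges of $P^*$ leaving it are its *boundary edges*. Two intervals *cross* if they meet and neither contains the other.

We fix the following constants.

| Constant | Value | Role |
|---|---|---|
| $\iota$ | $10^{-40}$ | error in the marginals |
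| $\eta$ | $10^{-17}$ | tightness of the cuts that need care |
| $\zeta$ | $10^{-9}$ | tightness of degree cuts |
| $p$ | $10^{-8}$ | probability of a reduction |
| $\sigma$ | $10^{-4}$ | threshold for heavy pairs |
| $\kappa$ | $3\cdot10^{-4}$ | tightness of polygon cuts |

Throughout, $O(\zeta)$ stands for a number of absolute value at most $100\zeta$.

### 2.2 Polyhedral Background

For nonempty $S\subseteq V_0$ we have $x(E(S))=|S|-1-\operatorname{ex}(S)/2$. Each of $u_0,v_0$ receives mass at most $1$ from $S$, and $x(E)=n+1$. So $x$ satisfies Edmonds' description of the spanning tree polytope, and Theorem 1.2 applies. The marginals of $\mu$ also sum to $n+1$, so
$$|\mathbb E[F_T]-x(F)|\le\iota\quad\text{for all }F\subseteq E,\qquad \mathbb E[c(T)]\le(1+\iota)\mathrm{OPT}.\tag{1}$$

**Proposition 2.1** ([EJ73]). *Let $O$ be a set of an even number of points in a metric space. If $y\ge0$ satisfies $y(\delta(S))\ge1$ whenever $|S\cap O|$ is odd, then $O$ has a perfect matching of cost at most $c(y)$.*

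When $O$ is the set of odd-degree vertices of $T$, the constrained sets are exactly the odd sets.

### 2.3 Structure of Near Minimum Cuts

**Lemma 2.2.** *The following hold for nonempty subsets of $V_0$.*

*(a) Let $S$ be $\alpha$-tight and $S'$ be $\alpha'$-tight. If they meet, then $S\cap S'$ and $S\cup S'$ are $(\alpha+\alpha')$-tight. If neither contains the other, then $S\setminus S'$ is $(\alpha+\alpha')$-tight.*

*(b) If $u\subsetneq S$, then $x(\delta(u)\cap\delta(S))=1+\frac12(\operatorname{ex}(u)+\operatorname{ex}(S)-\operatorname{ex}(S\setminus u))$.*

*(c) If $u_1,\dots,u_k$ partition $S$, the edges between different parts have mass $k-1+\frac12(\sum_i\operatorname{ex}(u_i)-\operatorname{ex}(S))$.*

*Proof.* Part (a) follows from submodularity and symmetry of the cut function, since $\operatorname{ex}\ge0$. Parts (b) and (c) follow by counting each edge. ∎

### 2.4 Strongly Rayleigh Distributions and Random Spanning Trees

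A *Bernoulli sum* is a variable distributed as a sum of independent $0/1$ variables. The law of a $\lambda$-uniform tree is strongly Rayleigh, which has the following consequences.

**Theorem 2.3** ([BBL09]). *Let $T$ be a $\lambda$-uniform tree of any multigraph, and let $F$ be a set of edges.*

*(a) (Negative association.) Increasing functions of disjoint edge sets have nonpositive covariance.*

*(b) $F_T$ is a Bernoulli sum. For $A\subseteq F$, so is $A_T$ conditioned on a value of $F_T$.*

*(c) (Stochastic dominance.) If $F_T$ can equal both $k$ and $k+1$, the two conditional laws of $T\cap F$ can be coupled so that the first set is contained in the second.*

**Lemma 2.4.** *Let $T$ be a $\lambda$-uniform tree of any multigraph $H$.*

*(a) Given $F_T=0$, the tree is $\lambda$-uniform on $H-F$. The marginals outside $F$ rise, by $\mathbb E[F_T]$ in total.*

*(b) Let $d=|S|-1-\mathbb E[E(S)_T]$. Then $S$ is a tree with probability at least $1-d$. Given this, $T$ consists of independent $\lambda$-uniform trees of $H[S]$ and $H/S$. The marginals inside $S$ rise and all others fall, in each case by $d$ in total.*

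*Proof.* The conditional laws are read off from the product formula. The probability bound is Markov's inequality. Theorem 2.3(a,c) gives the directions of change, and the totals follow because $|T|$ is constant. ∎

Independent $\lambda$-uniform trees form a single $\lambda$-uniform tree when their graphs are glued at a vertex. So these tools remain available after conditioning.

Under $\mu$, an $\alpha$-tight set has $d\le\alpha/2+\iota$. We use the following consequences freely, for $\alpha\ge\eta$.

- An $\alpha$-tight set fails to be a tree with probability at most $\alpha$. This remains true given that some superset is a tree.
- Given that an $\alpha$-tight set is a tree, $\mathbb E[F_T]=x(F)\pm\alpha$ for every $F$.
- Given that up to five $\zeta$-tight sets from a laminar family are trees, $\mathbb E[F_T]=x(F)+O(\zeta)$ for every $F$. The successive errors are at most $\zeta,2\zeta,\dots,16\zeta$.

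### 2.5 Sums of Bernoullis

**Lemma 2.5.** *Let $Z$ be a Bernoulli sum with mean $q$.*

*(a) $\mathbb P[Z\ge k]\ge(q-k+1)/(q+1)$ for every integer $k\ge1$.*

*(b) $\mathbb P[Z=2]\ge\frac13\,\mathbb P[Z\le2]\,\mathbb P[Z\ge2]$.*

*(c) If $Z\ge1$ always and $|q-2|\le0.025$, then $\mathbb P[Z\text{ odd}]\le0.572$.*

*(d) If $\mathbb P[Z\ne3]\le2\cdot10^{-5}$, then both $|q-3|$ and the standard deviation of $Z$ are at most $0.0045$.*

*Proof.* (a) Reveal the trials in order. After the $k$th success, at most $q$ further successes are expected. Hence $q-k+1\le\mathbb E[(Z-k+1)^+]\le(1+q)\mathbb P[Z\ge k]$.

(b) The law of $Z$ is log-concave and supported on consecutive integers. So $\mathbb P[Z=i]\,\mathbb P[Z=j]\le\mathbb P[Z=2]\,\mathbb P[Z=i+j-2]$ for $i\le2\le j$. Sum over $j\ge2$ and $i=0,1,2$.

(c) Here $Z-1$ is a Bernoulli sum, say with parameters $q_i$, and $\mathbb P[Z\text{ odd}]=\frac12(1+\prod_i(1-2q_i))$. If no $q_i$ exceeds $1/2$, the product is at most $e^{-1.95}<0.144$. If one does, it is nonpositive. If two do, it is at most $0.025^2$. Three cannot.

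(d) If $Z$ has parameters $q_i$, then $1-4\cdot10^{-5}\le\prod_i|1-2q_i|\le e^{-2\operatorname{Var}Z}$. Also $\operatorname{Var}Z\ge\mathbb P[Z=3](q-3)^2$. ∎

## 3 Overview of Proof

Let $\chi$ be the incidence vector of $P^*$. Together with the free edge $u_0v_0$, the vector $(x+\chi)/4$ is feasible in Proposition 2.1 and costs at most $\mathrm{OPT}/2$, as in Wolsey's analysis [Wol80]. We make it cheaper by adding a small multiple of a *slack vector* that depends on $T$.

**Theorem 3.1 (Main Technical Theorem).** *Suppose $\mathrm{MST}\ge(1-\eta)\mathrm{OPT}$. There is a vector $s\in\mathbb R^E$, depending on $T\sim\mu$, such that*

*(i) $s\ge-x$;*

*(ii) $s(\delta(Q))\ge0$ for every odd $\eta$-tight interval $Q$;*

*(iii) $\mathbb E[c(s)]\le-1.04\cdot10^{-14}\,\mathrm{OPT}$.*

*Proof of Theorem 1.1.* If $\mathrm{MST}<(1-\eta)\mathrm{OPT}$, the Christofides–Serdyukov tour is good enough. Otherwise let $\beta=\eta/10$ and $y=(x+\chi)/4+\beta s$, and put $y_{u_0v_0}=1$. By (i), $y\ge\chi/4+(1/4-\beta)x\ge0$.

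Cuts separating $u_0$ from $v_0$ have $y$-value at least $1$, so consider an odd set $Q\subseteq V_0$.

- If $Q$ is not an interval, then $\chi(\delta(Q))\ge4$, so $y(\delta(Q))\ge1$.
- If $Q$ is an interval that is not $\eta$-tight, then $y(\delta(Q))\ge\frac12+(\frac14-\beta)(2+\eta)\ge1$.
- If $Q$ is an $\eta$-tight interval, then $y(\delta(Q))\ge1$ by (ii).

By Proposition 2.1, (1) and (iii), the expected cost of the tour is at most $(\frac32+\iota-1.04\cdot10^{-32})\mathrm{OPT}$. ∎

### 3.1 Ideas Underlying the Proof of Theorem 3.1

This subsection is informal. Section 4 reduces (ii) to a laminar family of cuts. An edge between two children of a cut is sometimes *reduced*, that is, given negative slack, when those children are even. Smaller cuts containing the edge may be odd, and we repair them by increasing other edges.

Measure all amounts in units of $p$. We arrange that repairing a given cut requires, in expectation, at most $0.58$ per unit of mass. There are three kinds of cut.

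- *Polygon cuts*, whose children form a path, reduce at rate $1$. They must make repairs for two units of boundary mass. If the parent reduces at rate $0.4$, this requires at most $0.58+0.4<1$. Other parents need a little more care.
- *Degree cuts with at least four children* reduce at rate $0.4$ on mass at least about $3$. They gain because $3\cdot0.4>2\cdot0.58$.
- *Degree cuts with three children* reduce at rate $0.58$ on mass $2$. This would break even, but the randomness inside the cut gives a strict gain.

The last two comparisons are between amounts on different edges. This is where equal costs are needed.

## 4 Polygons and the Hierarchy of Near Minimum Cuts

An interval *extends left* if it is strictly contained in a $3\eta$-tight interval with the same right end. *Extends right* is defined symmetrically. An $\eta$-tight interval is *inner* if it extends both ways, and *extremal* otherwise.

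### 4.1 Cuts that Extend on Both Sides

**Lemma 4.1.** *One can attach an event of probability at most $18\eta$ to each edge of $P^*$ so that every inner interval is even unless the event of one of its boundary edges occurs.*

*Proof.* For an inner interval $I$, split $\delta(I)$ into the edges $L(I)$ going left and the edges $R(I)$ going right. Let $I'$ be a $3\eta$-tight extension of $I$ to the left. Lemma 2.2(c), applied to $I$ and $I'\setminus I$, gives $x(L(I))\ge1-1.5\eta$. The same bound holds for $R(I)$, so $\mathbb E[L(I)_T]\le1+3\eta$. Moreover $L(I)_T\ge1$ whenever $I'$ is a tree. Therefore
$$\mathbb P[L(I)_T=0]\le3\eta,\qquad \mathbb P[L(I)_T\ge2]\le\mathbb E[L(I)_T]-1+\mathbb P[L(I)_T=0]\le6\eta.$$

Among the inner intervals with a given left boundary edge, $L(I)$ grows with $I$. Apply the first bound to the smallest of them and the second to the largest. Outside an event of probability $9\eta$, all of them have $L(I)_T=1$. Treat right boundary edges in the same way. ∎

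### 4.2 Structure of Polygons

Join two extremal intervals if they cross, and consider the connected components of this graph.

**Lemma 4.2.** *Let $P$ be the union of a component with at least two members. Then $P$ is $2\eta$-tight. Every member $Q$ is a proper prefix or suffix of $P$, and $P\setminus Q$ is $2\eta$-tight.*

*Proof.* Suppose members $I$ and $J$ cross, with $I$ on the left. Their union is $2\eta$-tight. So $I$ extends right, and hence not left, while $J$ extends left, and hence not right. This divides the members into *left* and *right* members, and every crossing involves one of each.

Suppose left members $I$ and $I'$ both cross $J$. They meet and do not cross, so we may assume $I'\subseteq I$. By Lemma 2.2(a), the interval $I\setminus(J\setminus I')$ is $3\eta$-tight. It has the left end of $I$ and the right end of $I'$. Since $I'$ does not extend left, $I$ and $I'$ have the same left end.

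By connectivity, all left members share their left end. Likewise all right members share their right end. Thus every crossing pair satisfies $P=I\cup J$, $P\setminus I=J\setminus I$ and $P\setminus J=I\setminus J$. Apply Lemma 2.2(a). ∎

Call such a set $P$ a *polygon*. The ends of the members divide it into *atoms* $u_1,\dots,u_k$, from left to right. Every prefix or suffix made of atoms is $2\eta$-tight. This has three consequences.

- Every union of consecutive atoms is $4\eta$-tight.
- The atoms $u_2,\dots,u_{k-1}$ extend both ways, so they are not extremal.
- By Lemma 2.2(b), each of $\delta(u_1)$ and $\delta(u_k)$ contains mass at least $x(\delta(P))/2-\eta$ of $\delta(P)$. So the rest of $\delta(P)$ has mass at most $2\eta$.

For a component with one member, regard that member as its only atom. Let $\mathcal H_0$ consist of the unions and atoms of all components, together with all singletons of $V_0$. Its members are $4\eta$-tight, and $V_0$ is one of them.

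**Lemma 4.3.** *$\mathcal H_0$ is laminar, and the children of each polygon are its atoms.*

*Proof.* Take a component with union $P$, and an extremal interval $Q$ not in that component. If $Q$ contains a member, it contains every member crossing that one, and so it contains $P$. Otherwise $Q$ is inside or disjoint from each member, so it lies in one atom or misses $P$.

If $Q$ lies in an atom, then so does every extremal interval crossing $Q$, since it meets that atom and cannot contain $P$. Hence, for any two components, either their unions are disjoint or one union lies in an atom of the other. ∎

### 4.3 A Hierarchy with Nearly Equal Costs

Call two disjoint sets $u,v$ a *heavy pair* if $x(E(u,v))\ge1-\sigma$.

**Definition 4.4.** A *hierarchy* is a laminar family $\mathcal H$ on $V_0$ that contains $V_0$ and all singletons, and in which every non-singleton $S$ is designated as one of the following.

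- A *polygon cut*. Its children are ordered $u_1,\dots,u_k$, with $k\ge2$, and every union of consecutive children is $\kappa$-tight. Its *sides* are $A=\delta(u_1)\cap\delta(S)$ and $B=\delta(u_k)\cap\delta(S)$. The set $C=\delta(S)\setminus(A\cup B)$ has mass at most $2\eta$. Its *links* are the sets $E(u_i,u_{i+1})$.
- A *degree cut*. It has $k\ge3$ children, and it and its children are $\zeta$-tight. If $k=3$, no two children form a heavy pair. If $k=4$, the children cannot be split into two heavy pairs.

For a child $u$ of $S$, put $\delta^\uparrow(u)=\delta(u)\cap\delta(S)$ and $\delta^\to(u)=\delta(u)\setminus\delta(S)$. Let $E^\to(S)$ be the set of edges between different children of $S$. By Lemma 2.2,
$$x(\delta^\uparrow(u))\le1+\kappa,\qquad x(\delta^\to(u))\ge1-\kappa/2.\tag{2}$$
By the same lemma, the sides and links of a polygon cut have mass in $[1-\kappa/2,\,1+\kappa]$. So do $\delta^\to(u_1)$ and $\delta^\to(u_k)$.

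For a degree cut $S$ define
$$\operatorname{lo}(S)=\min_{e\in E^\to(S)}c_e,\qquad \operatorname{hi}(S)=\max_{u\text{ child of }S}\ \min_{e\in\delta^\to(u)}c_e.$$
The *spread* of $\mathcal H$ is the sum of $\operatorname{hi}(S)-\operatorname{lo}(S)$ over all degree cuts.

**Theorem 4.5.** *If $\mathrm{MST}\ge(1-\eta)\mathrm{OPT}$, there is a hierarchy $\mathcal H\supseteq\mathcal H_0$ of spread at most $(6\eta/\zeta)\mathrm{OPT}$. Its polygon cuts are the polygons, with their atoms as children, and the members with two children.*

*Proof.* Let $S\in\mathcal H_0$ be a non-singleton and let $t\ge0$. Join two children of $S$ if some edge between them costs at most $t$. Call the union of the children in a connected component a *$t$-cluster* of $S$. As $t$ varies, the clusters form a laminar family.

*Construction.* For every $S\in\mathcal H_0$ that is not a polygon, add all its $\zeta$-tight clusters. Call the result $\mathcal H_1$. Next consider each member of $\mathcal H_1$ that is not a polygon.

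- If it has three children and two of them form a heavy pair, add the union of one such pair.
- If it has four children that split into two heavy pairs, add both unions for one such split.

These unions are $(2\sigma+2\zeta)$-tight, hence $\kappa$-tight. Every member created or affected by this second step has two children. So we obtain a hierarchy, and each of its degree cuts has the same children as in $\mathcal H_1$.

*Few clusters are loose.* Call a cluster *loose* if it is not $\zeta$-tight. For a non-singleton $S\in\mathcal H_0$, let $N_S(t)$ count its $t$-clusters and let $L_S(t)$ count the loose ones. By Lemma 2.2(c), the edges between different $t$-clusters have mass at least
$$(1-2\eta)(N_S(t)-1)+\tfrac\zeta2L_S(t).$$
All these edges cost more than $t$.

By Kruskal's algorithm, $\int_0^\infty(N_S(t)-1)\,dt$ is the cost of a tree connecting the children of $S$. These trees together span $V_0$. Since $x(\delta(u_0))=x(\delta(v_0))=1$, we can attach $u_0$ and $v_0$ for at most the cost of $x$ on their edges. Integrating over $t$ and summing over $S$ therefore gives
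$$\mathrm{OPT}\ge c(x)\ge(1-2\eta)\mathrm{MST}+\frac\zeta2\sum_S\int_0^\infty L_S(t)\,dt.$$
Hence $\sum_S\int_0^\infty L_S(t)\,dt\le(6\eta/\zeta)\mathrm{OPT}$.

*Loose clusters account for the spread.* A degree cut $R$ is a cluster made of several children of some non-polygon $S\in\mathcal H_0$. Let $\operatorname{lo}(R)\le t<\operatorname{hi}(R)$, and let $K$ be the $t$-cluster of $S$ containing a cheapest edge of $E^\to(R)$.

Some child of $R$ has no edge of cost at most $t$ to the rest of $R$. So $R$ is formed after time $t$, and $K\subsetneq R$. Since $K$ meets two children of $R$, it was not added to $\mathcal H_1$, so it is loose. Also, $R$ is the smallest member of $\mathcal H_1$ containing $K$, so different cuts $R$ give different clusters $K$.

Thus at most $\sum_SL_S(t)$ degree cuts satisfy $\operatorname{lo}(R)\le t<\operatorname{hi}(R)$. Integrate over $t$. ∎

### 4.4 Proof of the Main Technical Theorem

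We prove the next theorem in Section 6.

**Theorem 4.6 (Main Payment Theorem).** *For every hierarchy $\mathcal H$ there is a vector $s\ge-x$, depending on $T\sim\mu$, with the following properties.*

*(i) If a child $u$ of a degree cut is odd, then $s(\delta(u))\ge0$.*

*(ii) If a polygon cut has children $u_1,\dots,u_k$ and $u_1$ is odd, then $s(\delta(u_1\cup\dots\cup u_i))\ge-2\eta$ for all $i<k$. The same holds with the order reversed.*

*(iii) $\mathbb E[c(s)]\le-1.3\cdot10^{-14}\,c(x)+2p\cdot\operatorname{spread}(\mathcal H)$.*

*Proof of Theorem 3.1.* Take $\mathcal H$ from Theorem 4.5 and $s$ from Theorem 4.6. We define when an extremal interval $Q$ *fails*, in such a way that an odd $Q$ that does not fail has $s(\delta(Q))\ge-2\eta$.

- $Q=V_0$ fails if it is odd. This has probability at most $\iota$, because $\delta(V_0)_T\ge2$ always and its mean is at most $2+\iota$.
- Any other $Q$ that is alone in its component never fails. It is a child of a degree cut or an end child of a polygon cut, so (i) or (ii) applies.
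- Otherwise $Q$ is, by symmetry, a proper prefix of a polygon $P$ with first atom $u_1$. It fails if $\delta(Q)_T\ne\delta(u_1)_T$. Both numbers equal $A_T+1$ when $C_T=0$ and the five sets $P,Q,P\setminus Q,u_1,P\setminus u_1$ are trees. So $Q$ fails with probability at most $13\eta$.

Assign $Q$ to its right boundary edge if it does not extend left, and to its left boundary edge otherwise. Of two $\eta$-tight intervals with the same right end, the smaller extends left, and symmetrically. So each edge of $P^*$ is assigned at most two intervals.

Let $s^*$ equal $2\eta$ on each edge of $P^*$, plus $3$ if the edge's event from Lemma 4.1 occurs or one of its assigned intervals fails. Let $s^*$ vanish elsewhere. Then $\mathbb E[c(s^*)]\le(2+3(18+26))\eta\,\mathrm{OPT}=134\eta\,\mathrm{OPT}$.

Every $\eta$-tight $Q$ has $s(\delta(Q))\ge-3$. So $s+s^*$ satisfies (i) and (ii) of Theorem 3.1. Finally, $c(x)\ge\mathrm{MST}\ge(1-\eta)\mathrm{OPT}$ gives
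$$\mathbb E[c(s+s^*)]\le\big(-1.3(1-\eta)+0.12+0.134\big)10^{-14}\,\mathrm{OPT}\le-1.04\cdot10^{-14}\,\mathrm{OPT}.\qquad∎$$

## 5 Probabilistic Statements

### 5.1 One Edge from Each of Two Sets

The following lemma is a variant of one in [OSS11]. Far more general bounds appear in [KKO21, GKL24]. In this subsection, $T$ is any $\lambda$-uniform tree.

**Lemma 5.1.** *Let $A,B$ be disjoint edge sets. Let $X=A_T-i$ and $Y=B_T-j$, where $i,j\ge0$ are integers such that $X,Y\ge0$ always. If $\mathbb E[X],\mathbb E[Y]\in[m,M]\subseteq[0,2]$, then*
$$\mathbb P[X=Y=1]\ge\frac{m(2-M)}{9(1+m)}\,\mathbb P[X+Y\le2]\,\mathbb P[X+Y\ge2].$$

*Proof.* By Lemma 2.5(b), we may assume $\mathbb P[X+Y=2]>0$. Let $q_\ell=\mathbb P[X=\ell\mid X+Y=2]$. By Theorem 2.3(b), the polynomial $q_0+q_1z+q_2z^2$ has only real roots, so $q_1^2\ge4q_0q_2$. By symmetry assume $q_2\le q_0$. Then $q_1\ge2q_2$, that is, $q_1\ge\frac23(q_1+q_2)$.

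Stochastic dominance gives $\mathbb P[X\ge1\mid X+Y=k]\le q_1+q_2$ for $k\le2$. It also gives $\mathbb P[Y\le1\mid X+Y=k]\le q_1+q_2$ for $k\ge2$. Hence
$$q_1+q_2\ge\mathbb P[X\ge1,\,Y\le1]\ge\mathbb P[X\ge1]\,\mathbb P[Y\le1]\ge\frac m{1+m}\Big(1-\frac M2\Big),$$
using negative association, Lemma 2.5(a) and Markov's inequality. Now apply Lemma 2.5(b) to $X+Y$. ∎

**Corollary 5.2.** *Let $0<\gamma\le m\le1$, and let $A,B$ be disjoint subsets of $F$. Suppose that $\mathbb E[A_T],\mathbb E[B_T]\ge m$, that $\mathbb E[A_T+B_T]\ge1+\gamma$, and that $\mathbb E[F_T]\le2+\gamma/10$. Then*
$$\mathbb P[A_T=B_T=1,\ F_T=2]\ge\gamma^2m/250.$$

*Proof.* With probability at least $0.9\gamma$, the tree avoids $F\setminus(A\cup B)$. Condition on this. By Lemma 2.4(a), the new mean $q$ of $A_T+B_T$ lies in $[1+\gamma,\,2+\gamma/10]$, and each summand has mean in $[m,\,q-m]$. Lemma 5.1, Lemma 2.5(a) and Markov's inequality bound the conditional probability below by
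$$\frac{m(2-q+m)}{18}\cdot0.3\cdot\frac{q-1}{3.1}.$$
The concave function $(q-1)(2-q+m)$ is at least $0.9\gamma$ at both ends of the range of $q$. Multiplying the bounds gives the claim. ∎

### 5.2 Max Flow

From now on, fix a hierarchy $\mathcal H$. The next construction is the marginal-preserving conditioning of [KKO21], with the coarse accuracy that suffices here.

**Proposition 5.3.** *For every polygon cut $S$ there is a distribution $\nu_S\le\mu/p$ on spanning trees under which:*

*(a) $S$ is a tree, and $T\cap E(S)$ is $\lambda$-uniform and independent of the other edges;*

*(b) $A_T=B_T=1$ and $C_T=0$, and $\mathbb E[D_T]=x(D)\pm0.024$ whenever $D\subseteq A$ or $D\subseteq B$;*

*(c) every $R\in\mathcal H$ with $R\subsetneq S$ is odd with probability at most $0.572$.*

*Proof.* Let $\mu'$ be $\mu$ conditioned on $S$ being a tree, and let $x'$ be its marginals. Then $x'(A)$ and $x'(B)$ are within $2\kappa$ of $1$, and $x'(\delta(S))\le2+2\kappa$.

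Build a network with an arc of capacity $x'_e$ from the source to each $e\in A$, and an arc of capacity $x'_f$ from each $f\in B$ to the sink. Join $e$ to $f$ with capacity $\mu'[T\cap\delta(S)=\{e,f\}]/(2p)$. A cut with $A'\subseteq A$ on the source side and $B'\subseteq B$ on the sink side has capacity
$$x'(A\setminus A')+x'(B\setminus B')+\mu'[A'_T=B'_T=1,\ \delta(S)_T=2]/(2p).$$
If $x'(A')+x'(B')\le1.02$, the first two terms sum to at least $0.978$. Otherwise Corollary 5.2 with $\gamma=m=0.019$ shows that the last term is at least $1$. So there is a flow of value at least $0.978$.

To sample from $\nu_S$, choose $(e,f)$ in proportion to its flow, and then sample from $\mu'$ conditioned on $T\cap\delta(S)=\{e,f\}$. Then $\nu_S\le\mu'/(2p\cdot0.978)\le\mu/p$, and (a) follows from Lemma 2.4(b).

For $D\subseteq A$ we have $\mathbb E[D_T]\le x'(D)/0.978\le x'(D)+0.0226$. Applying this to $A\setminus D$ gives $\mathbb E[D_T]\ge x'(D)-0.0226-2\kappa$. Since $x'(D)=x(D)\pm\kappa$, and $B$ is symmetric, (b) follows.

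For (c), the set $\delta(R)\cap\delta(S)$ lies within one of $A,B,C$. So it contributes a single Bernoulli variable, independent of the edges inside $S$. Thus $\delta(R)_T$ is a Bernoulli sum. It is always at least $1$, and its mean is within $0.024+2\kappa$ of $2$. Apply Lemma 2.5(c). ∎

### 5.3 Good Pairs

Two children of a degree cut form a *good pair* if they are both even with probability at least $p$. Otherwise they form a *bad pair*. That bad pairs have mass near $1/2$ and form a matching was discovered in [KKO21]. The path argument in Lemma 5.5 is adapted from there.

**Lemma 5.4.** *If $u,v$ is a bad pair, then $\mathbb P[\delta(u\cup v)_T\ne3]\le1.1\cdot10^{-5}$ and $|x(E(u,v))-\frac12|\le0.0025$.*

*Proof.* Condition on $u$ and $v$ being trees, and contract them. Merge $E(u,v)$ into one edge $e$, with marginal $\xi$. Let $U$ and $W$ count the other tree edges at $u$ and at $v$. Both have mean $2-\xi+O(\zeta)$, and $Z=U+W$ equals $\delta(u\cup v)_T$.

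Suppose $\mathbb P[Z\ne3]>10^{-5}$. Then one of the two cases below applies. This is immediate for $0.4\le\xi\le0.6$. It follows from Markov's inequality for $\xi>0.6$, and from Lemma 2.5(a) for $\xi<0.4$.

*Case 1: $\xi\ge0.4$ and $\mathbb P[Z\le2]\ge5\cdot10^{-6}$.* Condition on $e\in T$, and put $X=U$, $Y=W$. By Lemma 2.4(b), both means lie in $[0.99,1.61]$. Negative association gives $\mathbb P[X+Y\le2]\ge5\cdot10^{-6}$. Lemma 2.5(a) gives $\mathbb P[X+Y\ge2]\ge0.32$.

*Case 2: $\xi\le0.6$ and $\mathbb P[Z\ge4]\ge5\cdot10^{-6}$.* Condition on $e\notin T$, and put $X=U-1$, $Y=W-1$. These are nonnegative because $T$ is connected. By Lemma 2.4(a), both means lie in $[0.39,1.01]$. Negative association gives $\mathbb P[X+Y\ge2]\ge5\cdot10^{-6}$. Markov's inequality gives $\mathbb P[X+Y\le2]\ge0.32$.

In both cases, $X=Y=1$ makes $u$ and $v$ even. By Lemma 5.1, this happens with unconditional probability at least
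$$(1-2\zeta)\cdot0.4\cdot\frac{0.19}9\cdot0.32\cdot5\cdot10^{-6}>p,$$
a contradiction. Undoing the conditioning proves the first claim. The second follows from Lemma 2.5(d), since $x(\delta(u\cup v))=4-2x(E(u,v))+O(\zeta)$. ∎

**Lemma 5.5.** *No child of a degree cut belongs to two bad pairs.*

*Proof.* Suppose $u,v$ and $v,w$ are bad pairs. Condition on $u,v,w$ being trees and contract them. Merge $E(u,v)$ into an edge $e$ and $E(v,w)$ into an edge $f$. Both have marginals within $0.003$ of $1/2$. Let $F$ be the set of edges from $w$ to vertices other than $u,v$.

Let $X$ count the tree edges in $\delta(u\cup v)\setminus\delta(v\cup w)$. Let $Y$ count those in $\delta(v\cup w)\setminus\delta(u\cup v)=F\cup\{e\}$. Then $X-Y=\delta(u\cup v)_T-\delta(v\cup w)_T$, which has standard deviation at most $0.009$ by Lemmas 5.4 and 2.5(d). Since $\operatorname{Cov}(X,Y)\le0$, the same bound holds for $Y$. So the means of $Y$ given $e\in T$ and given $e\notin T$ differ by at most $0.02$. Therefore
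$$\mathbb E[F_T\mid e\notin T]-\mathbb E[F_T\mid e\in T]\ge0.98.$$

Apply stochastic dominance to the set of all edges other than $e$. It couples a tree $T_1$ conditioned to contain $e$ with a tree $T_0$ conditioned to avoid $e$, so that $T_0=T_1-e+g$. The edge $g$ lies on the $u$–$v$ path of $T_0$. By the last display, $g\in F$ with probability at least $0.98$.

Hence $w$ lies on the $u$–$v$ path of $T$ with probability at least $0.497\cdot0.98>0.48$. By symmetry, $u$ lies on the $v$–$w$ path with probability more than $0.48$. Finally, $g=f$ with probability at most $0.02$, so $\mathbb P[e,f\in T]\ge0.497\cdot0.477>0.23$. These three events are disjoint, but their probabilities sum to more than $1$. ∎

**Lemma 5.6.** *In a degree cut $S$ with $k\ge4$ children, the edges between good pairs have mass at least $2.99$.*

*Proof.* By Lemma 2.2(c), $x(E^\to(S))\ge k-1-\zeta$. Bad pairs account for mass at most $0.503\lfloor k/2\rfloor$, which settles $k\ge5$. We show that no pair is bad when $k=4$.

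Suppose $u,v$ is bad. Condition on $S$ and its children being trees, contract the children, and merge parallel edges. Inside $S$ we now have a $\lambda$-uniform tree of $K_4$. Name the three perfect matchings $\{e,e'\}$, $\{a,a'\}$ and $\{b,b'\}$, where $e=uv$. Let $q_{ij}$ be the probability that the tree has $i$ copies of $e$ and $j$ copies of $e'$.

The variable $\delta(u\cup v)_T$ is the sum of $3-\{e,e'\}_T$ and an independent contribution from $\delta(S)$. By Lemma 5.4, $\{e,e'\}_T$ therefore takes one value with probability at least $1-2\cdot10^{-5}$. That value is $1$, since $e$ has marginal near $1/2$. Thus $q_{10},q_{01}\ge0.49$ and $q_{00}q_{11}\le10^{-10}$.

Identify each edge with its weight, and let $\Lambda$ be the total weight of all trees. Listing the trees gives
$$\begin{aligned}q_{10}q_{01}-q_{00}q_{11}&=\frac{ee'}{\Lambda^2}\Big[(a+b)(a'+b')(a+b')(a'+b)\\&\qquad\qquad-(a+a'+b+b')\big(aa'(b+b')+bb'(a+a')\big)\Big]\\&=\frac{ee'}{\Lambda^2}(aa'-bb')^2.\end{aligned}$$
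Say $aa'\ge bb'$. Then the probabilities of the trees $\{e,a,a'\}$ and $\{e',a,a'\}$ have product at least $q_{10}q_{01}-10^{-10}$. They are at most $q_{10}$ and $q_{01}$ respectively, so each is within $10^{-9}$ of its upper bound.

Hence $a$ and $a'$ are both present with probability at least $1-3\cdot10^{-5}$. So both come from heavy pairs, contrary to Definition 4.4. ∎

### 5.4 Cuts with Three Children

Let $S$ be a degree cut with children $u,v,w$. Lemma 2.2(b,c) gives
$$x(E(u,v))=x(\delta^\uparrow(w))+O(\zeta),\tag{3}$$
and likewise for the other two pairs.

**Lemma 5.7.** *Let $D\subseteq\delta^\uparrow(u)$ and $D'\subseteq E(u,v)$ each have mass at least $0.34$, and together at least $1.04$. With probability at least $p$, all of the following hold:*

- *$S,u,v,w$ are trees;*
- *$T\cap\delta(S)$ consists of one edge of $D$ and one of $\delta^\uparrow(w)$;*
- *$T\cap E^\to(S)$ consists of one edge of $D'$ and one of $E(v,w)$.*

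*On this event, all three children are even.*

*Proof.* Condition on the first item. The other two are then independent. By (3) and Corollary 5.2 with $\gamma=0.039$ and $m=0.33$, the second has probability at least $2\cdot10^{-6}$.

The tree joins the three children in a path. It avoids $E(u,w)$ with probability at least $0.039$, because $x(E(u,w))\le x(\delta(u))-1.04$. Whenever $E(u,v)$ is used, its edge is chosen in proportion to $\lambda$, whatever the shape of the path. That edge therefore lies in $D'$ with probability at least $0.33$. Finally, $(1-4\zeta)\cdot2\cdot10^{-6}\cdot0.039\cdot0.33>p$. ∎

For each child $u$ of $S$ we fix one event $\mathcal E_u$ of this form.

- Suppose $u$ is a polygon cut and one of its sides, say $B$, has $x(B\cap\delta(S))>0.7$. By (2), its other side $A$ has mass more than $0.69$ in $\delta^\to(u)$. Take $D=B\cap\delta(S)$ and $D'=A\cap E(u,v)$, where $v$ is the sibling that receives more of $A$. On this event, $A_T=B_T=1$.
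- Otherwise any event from Lemma 5.7 will do. To see that one exists, relabel so that $x(\delta^\uparrow(u))\ge x(\delta^\uparrow(w))\ge x(\delta^\uparrow(v))$, and take $D=\delta^\uparrow(u)$ and $D'=E(u,v)$. By (2) and (3), each has mass at least $0.49$, and together they have mass at least $1.33$.

## 6 Reduction and Payment

We now prove Theorem 4.6. Call a polygon cut $S$ *happy* if its end children $u_1,u_k$ are both even. Call it *regular* if $S,u_1,u_k,S\setminus u_1,S\setminus u_k$ are all trees. When $S$ is regular,
$$\delta(u_1)_T=A_T+1,\qquad\delta(u_k)_T=B_T+1.\tag{4}$$

**Reductions.** Define $r_e$ as follows.

- If $e$ lies in a link of a polygon cut $S$, let
$$r_e=p\,x_e\,\frac{\nu_S(T)}{\mu(T)}\,\mathbf 1[S\text{ happy}].$$
- If $e\in E^\to(S)$ for a degree cut $S$ with three children, let
$$r_e=0.58\,p\,x_e\cdot\frac13\sum_{u\text{ child of }S}\frac{\mathbf 1[\mathcal E_u]}{\mathbb P[\mathcal E_u]}.$$
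- If $e$ joins a good pair $u,v$ in a degree cut with at least four children, let
$$r_e=0.4\,p\,x_e\,\frac{\mathbf 1[u,v\text{ even}]}{\mathbb P[u,v\text{ even}]}.$$

Call these edges *active*, and put $r_e=0$ on all others. By Section 5, $0\le r\le x$.

In the first case $\mathbb E[r_e]\ge(1-4\kappa)p\,x_e$, by Proposition 5.3 and (4). In the other two cases $\mathbb E[r_e]$ equals $0.58\,p\,x_e$ and $0.4\,p\,x_e$. Using Proposition 5.3(c) for the first case, we obtain
$$\mathbb E\big[r_e\mathbf 1[R\text{ odd}]\big]\le0.58\,p\,x_e\qquad\text{for all }R\in\mathcal H\text{ and }e\in\delta(R).\tag{5}$$

**Increases.** Each non-singleton $S\in\mathcal H$ increases some edges of $E^\to(S)$.

- If $S$ is a degree cut, then for each odd child $u$ we increase a cheapest edge of $\delta^\to(u)$ by $r(\delta^\uparrow(u))$. Let $I_S$ be the total of these amounts.
- If $S$ is a polygon cut, we increase every link edge $e$ by $I_S\,x_e/(1-\kappa)$, where
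$$I_S=\max\{r(A)\mathbf 1[u_1\text{ odd}],\ r(B)\mathbf 1[u_k\text{ odd}]\}.$$

Let $g=2\cdot10^{-5}$. The next two lemmas are proved in Sections 6.1 and 6.2.

**Lemma 6.1.** *Every degree cut $S$ has $\mathbb E[I_S]\le2p$ and $\mathbb E[I_S]\le(1-g)\,\mathbb E[r(E^\to(S))]$.*

**Lemma 6.2.** *Every polygon cut $u$ has $\mathbb E[I_u]\le0.99\,p$.*

*Proof of Theorem 4.6.* Let $c_{\rm act}$ be the sum of $c_ex_e$ over the active edges.

Suppose first that $c_{\rm act}<c(x)/6$. Put $s_e=4x_e$ on active edges and $s_e=-x_e$ on all others. Every cut named in (i) or (ii) has active mass at least $0.49$. For (i) this follows from (2) and Lemmas 5.4 and 5.5, and for (ii) the cut contains a link. So each such cut has slack at least $5\cdot0.49-(2+\kappa)>0$. Also $c(s)=5c_{\rm act}-c(x)\le-c(x)/6$, which gives (iii).

Now suppose $c_{\rm act}\ge c(x)/6$. Let $s$ be the sum of all increases, minus $r$. Then $s\ge-x$.

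For (i), if $u$ is odd then $r$ vanishes on $\delta^\to(u)$, and the increase made for $u$ cancels $r(\delta^\uparrow(u))$.

For (ii), if $u_1$ is odd then $r$ vanishes on $E^\to(S)$. So the total reduction on $\delta(u_1\cup\dots\cup u_i)$ is at most $r(A)+x(C)\le I_S+2\eta$. The link $E(u_i,u_{i+1})$ is increased by at least $I_S$.

For (iii), we compare the expected costs of increases and reductions within each $E^\to(S)$. For a polygon cut, Lemma 6.2 bounds the expected increase of a link edge by $0.99\,p\,x_e/(1-\kappa)\le(1-g)\mathbb E[r_e]$. For a degree cut, Lemma 6.1 bounds the expected cost of the increases by
$$\operatorname{hi}(S)\,\mathbb E[I_S]\le(1-g)\sum_{e\in E^\to(S)}c_e\,\mathbb E[r_e]+2p\,\big(\operatorname{hi}(S)-\operatorname{lo}(S)\big).$$
Summing over $S$ gives $\mathbb E[c(s)]\le-g\,\mathbb E[c(r)]+2p\cdot\operatorname{spread}(\mathcal H)$. Finally,
$$g\,\mathbb E[c(r)]\ge g\cdot0.4\,p\cdot c(x)/6\ge1.3\cdot10^{-14}\,c(x).\qquad∎$$

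### 6.1 Increase for Degree Cuts

*Proof of Lemma 6.1.* The sets $\delta^\uparrow(u)$ partition $\delta(S)$, so (5) gives $\mathbb E[I_S]\le0.58(2+\zeta)p<1.17p$. If $S$ has at least four children, Lemma 5.6 gives $\mathbb E[r(E^\to(S))]\ge0.4\cdot2.99\,p>1.19p$, and we are done.

Let $S$ have three children $u,v,w$, with $x(\delta^\uparrow(u))\ge2/3$. By (3) and Definition 4.4,
$$0.66\le x(E(v,w))<1-\sigma.$$
When $S,u,v,w$ are trees, $\delta^\to(u)_T$ equals $1$ if $E(v,w)$ is used and $2$ otherwise. So, given that $S$ is a tree, $\delta^\to(u)_T$ takes each parity with probability at least $\sigma-O(\zeta)$.

We claim that (5) improves by a factor $1-0.9\sigma$ for $R=u$ and $e\in\delta^\uparrow(u)$. For the first and third kinds of reduction this is clear, since their constants are $0.572$ and $0.4$.

For the second kind, $e$ joins two children of a proper ancestor $S'$ of $S$, and $S$ lies within one child of $S'$. Condition on one of the three events chosen for $S'$. That event requires this child to be a tree, and otherwise involves no edge inside it. By Lemma 2.4(b), $S$ is still a tree with probability at least $1-\zeta$. Given this, $T\cap E(S)$ is $\lambda$-uniform and independent of $\delta^\uparrow(u)_T$. So $u$ is even with conditional probability at least $0.9\sigma$, which proves the claim.

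Thus $\mathbb E[I_S]\le0.58\,p\,(2+\zeta-0.6\sigma)$, while $\mathbb E[r(E^\to(S))]\ge0.58\,p\,(2-\zeta)$. The ratio is less than $1-g$. ∎

### 6.2 Increase for Polygon Cuts

*Proof of Lemma 6.2.* If $u=V_0$, no edge of $\delta(u)$ is reduced, so $I_u=0$. Otherwise let $S$ be the parent of $u$. In this proof, $A,B,C$ refer to $u$, and the superscripts $\uparrow$ and $\to$ denote their parts in $\delta^\uparrow(u)$ and $\delta^\to(u)$.

Put $a=x(A^\uparrow)$ and $b=x(B^\uparrow)$, and assume $a\le b$ by symmetry. Then $a+b\le1+\kappa$, and both $A^\to$ and $B^\to$ have mass at most $1+\kappa-a$. Applying (5) to the end children of $u$ gives
$$\frac{\mathbb E[I_u]}p\le0.58(a+b)+J,\qquad J=\frac1p\,\mathbb E\big[\max\{r(A^\to),r(B^\to)\}\,\mathbf 1[u\text{ not happy}]\big].\tag{6}$$

**Case 1: $S$ is a degree cut with at least four children.** Here $J\le0.4(2+2\kappa-a-b)$. So the bound in (6) is at most $0.98(1+\kappa)<0.99$.

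**Case 2: $S$ is a degree cut with three children.** All edges of $E^\to(S)$ are reduced by the same random multiple of $x$. Hence $J\le0.58(1+\kappa-a)$. If $b\le0.7$, the bound in (6) is at most $0.58(1.7+\kappa)<0.99$.

If $b>0.7$, then $\mathcal E_u$ forces $A_T=B_T=1$. Given $\mathcal E_u$, the cut $u$ is regular, and so happy, with probability at least $1-4\kappa$. Thus $J\le0.58(1+\kappa)(2+4\kappa)/3$, and the bound in (6) is less than $0.97$.

In the remaining cases $S$ is a polygon cut, so
$$J\le(1+\kappa-a)\,\nu_S[u\text{ not happy}].$$
All probabilities below refer to $\nu_S$, under which $u$ is regular with probability at least $1-5\kappa$.

**Case 3: $u$ is not an end child of $S$.** Then $a+b\le2\eta$ and $\delta^\uparrow(u)_T=0$. If the union of the children before $u$ is a tree, both with and without $u$ added, then exactly one edge joins it to $u$. The same holds for the children after $u$. Also, $C_T=0$ with probability at least $1-2\kappa$.

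So with probability at least $1-11\kappa$, the cut $u$ is regular and $A_T+B_T=2$. By (4), its end children then have the same parity. Proposition 5.3(c) gives $\nu_S[u\text{ not happy}]\le0.572+11\kappa$. The bound in (6) is less than $0.6$.

**Case 4: $u$ is an end child of $S$.** This computation follows [KKO21]. Now $|a+b-1|\le\kappa$. By Proposition 5.3(b), the tree has exactly one edge in $\delta^\uparrow(u)$. It lies in $A$ with probability at least $a-0.024$, and in $B$ with probability at least $b-0.024$.

The tree inside $S$ is independent of this edge. With probability at least $1-6\kappa$, the cut $u$ is regular and $S\setminus u$ is a tree, so that $\delta^\to(u)_T=1$. The set $\delta^\to(u)\setminus B$ has mass at most $b+1.5\kappa$. By Markov's inequality, with probability at least $1-b-9\kappa$ these conditions hold and the edge in $\delta^\to(u)$ lies in $B$. The corresponding bound for $A$ is $1-a-9\kappa$.

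By (4), $u$ is happy when it is regular and its two edges lie in different sides. Therefore
$$\nu_S[u\text{ not happy}]\le1-a(1-b)-b(1-a)+0.055\le2b(1-b)+0.06.$$
Since $2b^2(1-b)\le8/27$, we get $J\le(b+2\kappa)\big(2b(1-b)+0.06\big)<0.36$. The bound in (6) is less than $0.95$. ∎

This completes the proof of Theorem 4.6, and with it the proofs of Theorems 3.1 and 1.1.
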